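\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Random overlays cannot beat two bites for $R(3,k)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hefty, Horn, King and Pfender proved that $R(3,k)\ge(\frac12+o(1))k^2/\log k$ by laying two blow-ups over each other at random and deleting a vanishing proportion of the edges. The constant $\frac12$ is conjectured to be correct, but the best general upper bound has constant $1$. We prove the conjectured upper bound for all constructions of this type. The graphs being blown up may be arbitrary triangle-free graphs of arbitrary densities, and there may be polynomially many of them.

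We deduce this by showing that a random overlay of triangle-free graphs, of total average degree $d$, has independence number at least $(2-o(1))n\log d/d$, provided that the densest graph is a blow-up or supplies at most half of the degree. This is twice Shearer's bound, and the constant $2$ is sharp. The conjecture for general triangle-free graphs remains open.
\end{abstract}

\section{Introduction}

Let $R(3,k)$ be the smallest $n$ for which every triangle-free graph on $n$ vertices has an independent set of size $k$. Its order of magnitude is $k^2/\log k$, by work of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} and of Kim~\cite{Kim}. A short proof was recently given in~\cite{short}. Shearer~\cite{Shearer} showed in 1983 that a triangle-free graph of average degree $d$ satisfies
\begin{equation}\label{eq:shearer}
\alpha(G)\ge(1-o(1))\frac{n\log d}{d}.
\end{equation}
Since neighborhoods are independent, this gives $R(3,k)\le(1+o(1))k^2/\log k$.

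The constant in the lower bound was raised to $\frac14$ by Bohman and Keevash~\cite{BK} and by Fiz Pontiveros, Griffiths and Morris~\cite{FGM}. It was raised to $\frac13$ by Campos, Jenssen, Michelen and Sahasrabudhe~\cite{CJMS}, and to $\frac12$ by Hefty, Horn, King and Pfender~\cite{HHKP}. See~\cite{Morris} for the history and~\cite{Chen} for recent progress on larger cliques. The value $\frac12$ had been predicted.

\begin{conjecture}[\cite{CJMS}]\label{conj}
$R(3,k)=\left(\frac12+o(1)\right)\dfrac{k^2}{\log k}$.
\end{conjecture}

The conjecture would follow from doubling the constant in~\eqref{eq:shearer}, which would match the independence number of a random graph~\cite{Frieze}. The difficulty is that in graphs of large girth, local algorithms get no further than~\eqref{eq:shearer}, as Rahman and Vir\'ag~\cite{RV} proved following Gamarnik and Sudan~\cite{GS}. Davies, Jenssen, Perkins and Roberts~\cite{DJPR} proposed a way around this through a conjecture on the average size of an independent set.

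One could also try to disprove Conjecture~\ref{conj}. The construction in~\cite{HHKP} superimposes two blow-ups of random graphs. Variants of it have given a polynomial improvement for odd cycles~\cite{CJMPS} and a disproof of the odd Hadwiger conjecture~\cite{KSSW}. Superimposing graphs at random goes back to Alon and R\"odl~\cite{AR}, who used algebraic graphs. It is natural to ask whether better ingredients, unequal densities or more bites could push the constant past $\frac12$. We show that they cannot.

Let $G_1,\dots,G_t$ be graphs on $n$ vertices each, with $e(G_1)\ge\dots\ge e(G_t)$. Their \emph{random overlay} is the graph $\pi_1(G_1)\cup\dots\cup\pi_t(G_t)$ on $[n]$, where the $\pi_i:V(G_i)\to[n]$ are independent uniformly random bijections. Two distinct vertices are \emph{twins} if they have the same neighborhood. A graph is a \emph{blow-up} if every vertex has a twin.

\begin{theorem}\label{thm:ramsey}
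Fix $\varepsilon,\varphi\in(0,1]$. There is a $c>0$ for which the following holds as $n\to\infty$. Let $G_1,\dots,G_t$ be triangle-free, with $t\le n^c$. Suppose that $G_1$ is a blow-up or that $e(G_1)\le\frac12\sum_ie(G_i)$. Then with probability $1-o(1)$, every triangle-free spanning subgraph $G$ of the random overlay with $e(G)\ge\varphi\sum_ie(G_i)$ satisfies
\[
\alpha(G)\ge(1-\varepsilon)\sqrt{\varphi\, n\log n}.
\]
\end{theorem}

So if a proportion $o(1)$ of the edges is deleted, by any rule, then $\alpha(G)<k$ forces $n\le(\frac12+o(1))k^2/\log k$. This is the upper bound of Conjecture~\ref{conj} for these graphs, and it is attained in~\cite{HHKP}. Theorem~\ref{thm:ramsey} follows from a result that holds over a wide range of degrees.

\begin{theorem}\label{thm:main}
For every $\varepsilon\in(0,1]$ there is a $d_0$ such that the following holds whenever $d_0\le d\le n^{3/4}$ and $t\le d^{\varepsilon/100}$. Let $G_1,\dots,G_t$ be triangle-free graphs on $n$ vertices with average degrees $d_1\ge\dots\ge d_t$, where $\sum_id_i\le d$. Suppose that
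\begin{enumerate}
\item[(a)] $d_1\le d/2$, or
\item[(b)] $d_1>d/2$ and $G_1$ is a blow-up.
\end{enumerate}
Then with probability at least $1-d^{-1/2}$, the random overlay has independence number at least
\[
(2-\varepsilon)\frac{n\log d}{d}.
\]
\end{theorem}

We assume nothing about the maximum degrees, codegrees or eigenvalues of the $G_i$. When $t=2$ and $d_1=d_2$, the theorem says that the overlay has an independent set asymptotically as large as~\eqref{eq:shearer} guarantees for either graph alone.

These results fall short of Conjecture~\ref{conj}, and they do not change the known bounds on $R(3,k)$. Section~\ref{sec:conclusion} describes what is missing.

In Section~\ref{sec:construction} we construct a random family of independent sets, one in each $G_i$, together with a way of matching them up. Section~\ref{sec:control} shows that this matching is well spread. Section~\ref{sec:independent} shows that the overlay realizes almost all of some such matching, which proves Theorem~\ref{thm:main}. We deduce Theorem~\ref{thm:ramsey} in Section~\ref{sec:ramsey}.

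\section{The construction of the matching $S$}\label{sec:construction}

We begin with the heuristic, for two triangle-free graphs of edge density $p=d/(2n)$. If an independent set is built greedily in one of them, about $ne^{-pj}$ vertices are available at step $j$. Build such a sequence of length $k$ in each graph, and pair the $j$th vertex of the first with the $j$th vertex \emph{from the end} of the second. Each pair is then one of about
\[
ne^{-pj}\cdot ne^{-p(k-j)}=n^2e^{-pk}
\]
possibilities, whatever the value of $j$. The overlay identifies a proportion $1/n$ of all pairs, which leaves about $ne^{-pk}$ of them. This exceeds $k$ until $k\approx\log d/p=2n\log d/d$.

The two processes run in opposite directions, so this is not an algorithm. It does describe a well-spread distribution on matchings, and a second moment argument can turn that into an existence proof. For more graphs, or unequal densities, we need orders in which the losses are again shared evenly.

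We now fix the parameters. Under the hypotheses of Theorem~\ref{thm:main}, put
\[
\gamma=\frac{\varepsilon}{100},\qquad K=d^{\gamma},\qquad P=\frac dn,\qquad p_i=\frac{d_i}{n}.
\]
Then $t\le K$, $\sum_ip_i\le P$ and $P\le d^{-1/3}\le K^{-33}$. Logarithms are natural. We take $d$ large in terms of $\varepsilon$, and in Sections~\ref{sec:construction}--\ref{sec:independent} the notation $o(\cdot)$ refers to $d\to\infty$.

We partition each $V(G_i)$ into \emph{cells}. In case (b), the cells of $G_1$ are pairs and triples of mutual twins, and $\tau$ is a permutation of $V(G_1)$ that permutes each cell cyclically. All other cells are single vertices.

\paragraph{The greedy process.}
For a nonempty graph $F$, write $|F|$ for its number of vertices and $\rho(F)=2e(F)/|F|^2$. Let $H$ be one of the $G_i$ and let $p=\rho(H)$. Start with $F=H$. Round $j=1,2,\dots$ has three steps.
\begin{enumerate}
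\item[(i)] While $F$ has a vertex of degree greater than $KP|F|$, delete one such vertex. Call the resulting graph $F_j$.
\item[(ii)] If $\rho(F_j)>2P$ or $|F_j|<ne^{-pj-6/K}$, stop and declare failure.
\item[(iii)] Choose $x_j$ uniformly from $V(F_j)$. Delete its neighbors and what remains of its cell, including $x_j$.
\end{enumerate}
The chosen vertices lie in distinct cells and form an independent set of $H$.

\paragraph{Schedules.}
A \emph{schedule} consists of $k$ \emph{slots}, partitioned into $m$ \emph{blocks} of size one or two, together with the following orders. There is a bijection $\sigma_1$ from the blocks to $[m]$, and for each $i\ge2$ there is a bijection $\sigma_i$ from the slots to $[k]$. In a block of size two, one slot is called first and the other second. The only slot in a block of size one is called first. The \emph{cost} of a block $B$ is
\[
\operatorname{cost}(B)=p_1\sigma_1(B)+\sum_{j\in B}\sum_{i\ge2}p_i\sigma_i(j).
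\]
Blocks of size two will occur only in case (b).

\paragraph{The matching.}
Given a schedule, we define a random set $S\subseteq V(G_1)\times\dots\times V(G_t)$.
\begin{enumerate}
\item Independently for each $i$, run the greedy process in $G_i$, conditioned on not failing. Run it for $m$ rounds if $i=1$ and for $k$ rounds otherwise. Denote the chosen vertices by $x^i_1,x^i_2,\dots$.
\item For a slot $j$ in a block $B$, let $y_j=x^1_{\sigma_1(B)}$ if $j$ is first, and let $y_j=\tau(x^1_{\sigma_1(B)})$ if $j$ is second.
\item Let $S$ consist of the $k$ tuples $\bigl(y_j,x^2_{\sigma_2(j)},\dots,x^t_{\sigma_t(j)}\bigr)$.
\end{enumerate}
No two tuples of $S$ agree in any coordinate, so $S$ is a matching in the complete $t$-partite hypergraph with parts $V(G_i)$. For each $i$, the $i$th coordinates of these tuples form an independent set of $G_i$. For $i=1$ this uses the fact that twins are non-adjacent and have the same neighbors.

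\section{Controlling the distribution of $S$}\label{sec:control}

The first lemma is the only place where triangle-freeness is used. It enters through the edge count in Shearer's proof of~\eqref{eq:shearer}.

\begin{lemma}\label{lem:greedy}
Let $H$ be one of the $G_i$ and let $p=\rho(H)$. Suppose that $r\le2\log d/P$ and $pr\le(1-10\gamma)\log d$. Then the greedy process completes $r$ rounds with probability at least $\frac12$. Conditioned on this event, for every $J\subseteq[r]$ and all vertices $(v_j)_{j\in J}$,
\begin{equation}\label{eq:pointwise}
\P(x_j=v_j\text{ for all }j\in J)\le2\prod_{j\in J}\frac{e^{pj+6/K}}{n}.
\end{equation}
\end{lemma}

\begin{proof}
Whenever step (iii) is performed, step (ii) ensures that each vertex is chosen with conditional probability at most $e^{pj+6/K}/n$. So~\eqref{eq:pointwise} follows from the first assertion, which we now prove.

\emph{The effect of step (iii).} Suppose that this step is reached in round $j\le r$. Write $h=|F_j|$ and $\rho=\rho(F_j)$. Then $\rho\le2P$, all degrees are at most $KPh$, and
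\[
h\ge ne^{-pr-6/K}\ge K^9/P.
\]
Say that the step removes $ah$ vertices and $bh^2/2$ edges. Taking expectations over the choice of $x_j$, we have
\[
a\le2KP,\qquad b\le2aKP\le4K^2P^2,\qquad \E a\le\rho+3PK^{-9}.
\]
The neighborhood of $x_j$ is independent, so at least $\sum_{u\in N(x_j)}\deg(u)$ edges are removed. By Cauchy--Schwarz,
\[
\E b\ge\frac{2}{h^3}\sum_u\deg(u)^2\ge2\rho^2.
\]

Let $X_j=(\rho-b)(1-a)^{-2}-\rho$ be the change in density. Let $Y_j=-\log(1-a)$ be the decrease in the logarithm of the number of vertices. We have $-b\le X_j\le\rho(2a+4a^2)-b$ and $0\le Y_j\le a+a^2$. In the resulting bound on $\E X_j$ the two terms $2\rho^2$ cancel. Using $P\le K^{-33}$, we obtain
\begin{align}
\E X_j&\le12P^2K^{-9}+32K^2P^3\le P^2K^{-8},& |X_j|&\le K^3P^2,\label{eq:X}\\
\E Y_j&\le\rho(F_j)+PK^{-8},& |Y_j|&\le3KP.\label{eq:Y}
\end{align}
In particular, the density is at most $3P$ at the start of every round.

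\emph{The effect of step (i).} Consider a graph with $h$ vertices and density $\rho\le3P$. Deleting a vertex $v$ with $\deg(v)>KPh$ changes the density by
\[
\frac{\rho(2h-1)-2\deg(v)}{(h-1)^2}\le-\frac{KP}{h-1}\le-KP\log\frac{h}{h-1}.
\]
So the density stays at most $3P$ throughout step (i). Let $T_j\ge0$ be the total decrease in $\log|F|$ caused by step (i) in rounds $1,\dots,j$. For every round $j$ that is reached,
\begin{equation}\label{eq:account}
\rho(F_j)+KP\,T_j\le p+\sum_{i<j}X_i,\qquad \log\frac{n}{|F_j|}=T_j+\sum_{i<j}Y_i.
\end{equation}

\emph{Concentration.} Set $X_j=Y_j=0$ if step (iii) of round $j$ is not reached. Subtracting conditional expectations from the $X_j$ and from the $Y_j$ gives two martingales. Since $r\le K/P$, their variances after $r$ steps are at most $K^7P^3$ and $9K^3P$, respectively. By Kolmogorov's maximal inequality, with probability at least
\[
1-K^{11}P-9K^5P\ge\tfrac12
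\]
the first never exceeds $PK^{-2}$ and the second never exceeds $1/K$.

Suppose that this happens, and that round $j\le r$ is reached. By~\eqref{eq:X} and~\eqref{eq:account},
\[
\rho(F_j)+KP\,T_j\le p+2PK^{-2}\le2P.
\]
The same holds for all earlier rounds. In particular $T_j\le2/K$. Now~\eqref{eq:Y} and~\eqref{eq:account} give
\[
\log\frac n{|F_j|}\le\frac2K+(j-1)\bigl(p+3PK^{-2}\bigr)+\frac1K\le pj+\frac6K.
\]
Hence the process does not fail in round $j$.
\end{proof}

Next we choose the orders. Case (a) rests on a known fact: uniform distributions whose lengths satisfy the triangle inequality can be coupled to have constant sum (see Wang and Wang~\cite{WW}). We include an explicit coupling.

\begin{lemma}\label{lem:schedule}
There is a schedule with
\[
(2-51\gamma)\frac{\log d}{P}\le k\le\frac{2\log d}{P}
\]
in which every block has cost at most $(1-20\gamma)\log d$. In case (a), all of its blocks have size one.
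\end{lemma}

\begin{proof}
Let $L=(1-25\gamma)\log d$. In each case we generate $m$ independent, identically distributed blocks, where $m\to\infty$. Each block and each slot receives random \emph{times} in $[0,1]$, and the orders $\sigma_i$ rank them by these times.

For a given kind of time and a given $u\in[0,1]$, the number of times that are at most $u$ has variance at most $4m$. Apply Chebyshev's inequality on a fine grid of values of $u$, and then use monotonicity in $u$. This gives an outcome in which all these counts are within $o(m)$ of their means, uniformly in $u$. We fix such an outcome.

\emph{Case (a).} Split $[t]$ into three classes, some of which may be empty. The first is the longest initial segment on which the $p_i$ sum to at most $P/2$. The second is the next index, and the third is the rest. The $p_i$ sum to at most $P/2$ on each class. Increase the three sums, keeping each at most $P/2$, until their total is $P$. Then add $\gamma P/3$ to each, and call the results $a,b,c$. The numbers
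\[
s=\frac{a+b+c}{2}=\frac{(1+\gamma)P}{2},\qquad x=s-a,\qquad y=s-b,\qquad z=s-c
\]
are positive, and $a=y+z$, $b=x+z$, $c=x+y$.

Consider the triangle with vertices
\[
Q_1=(a,0,x),\qquad Q_2=(y,b,0),\qquad Q_3=(0,z,c).
\]
Choose one of its sides $Q_1Q_2$, $Q_2Q_3$, $Q_3Q_1$ with probabilities proportional to $xz$, $xy$, $yz$. Let $(U_1,U_2,U_3)$ be a uniform point on that side. Then $U_1+U_2+U_3=s$.

On the three sides, $U_1$ is uniform on $[y,a]$, $[0,y]$ and $[0,a]$, respectively. The first two intervals have lengths $z$ and $y$ and weights $xz$ and $xy$. Hence $U_1$ is uniform on $[0,a]$. In the same way, $U_2$ is uniform on $[0,b]$ and $U_3$ is uniform on $[0,c]$.

Take $k=m=\lfloor2L/P\rfloor$ blocks of size one, each with its own copy of $(U_1,U_2,U_3)$. The order $\sigma_i$ uses the time $U_1/a$, $U_2/b$ or $U_3/c$, according to the class of $i$. A block with time $u$ has rank $ku+o(k)$. So every cost is at most
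\[
ks+o(kP)\le(1+\gamma)L+o(\log d)\le(1-20\gamma)\log d.
\]

\emph{Case (b).} Write $p_1=\theta P$ and $\beta=2(1-\theta)\in[0,1)$, so that $\sum_{i\ge2}p_i\le\beta P/2$. Take $m=\lfloor L/p_1\rfloor$ blocks. Each receives a uniform time $U\in[0,1]$, which determines $\sigma_1$.
\begin{itemize}
\item If $U\le1-\beta$, the block has two slots, with times $W$ and $1-W$. Here $W\in[0,1]$ is uniform and independent of $U$.
\item If $U>1-\beta$, the block has one slot, with time $(1-U)/\beta$.
\end{itemize}
All the orders $\sigma_i$ with $i\ge2$ rank the slots by these times. In both alternatives, the sum $\Sigma$ of the slot times in the block satisfies $U+\beta\Sigma\le1$.

The expected number of slots in a block with time at most $u$ is $2(1-\beta)u+\beta u=2\theta u$. Hence $k=2\theta m+o(m)=(2+o(1))L/P$, and a slot with time $u$ has rank $2\theta mu+o(m)$. The cost of a block is therefore at most
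\[
p_1mU+\frac{\beta P}{2}\cdot2\theta m\,\Sigma+o(\log d)\le L(U+\beta\Sigma)+o(\log d)\le(1-20\gamma)\log d.\qedhere
\]
\end{proof}

Fix this schedule. The largest rank in each order occurs in some block, so $p_1m$ and all $p_ik$ with $i\ge2$ are at most $(1-20\gamma)\log d$. Thus Lemma~\ref{lem:greedy} applies to all $t$ processes, and $S$ is well defined.

\begin{lemma}\label{lem:spread}
For every set $T$ of $\ell$ tuples,
\[
\P(T\subseteq S)\le2^t\left(\frac{K^{-9}}{n^{t-1}}\right)^{\ell}.
\]
\end{lemma}

\begin{proof}
Group the tuples of $T$ by the cell that contains their first coordinate, and let $g$ be the number of groups. If $T\subseteq S$, then each group comes from a single block, and different groups come from different blocks. So we may assume that each group has at most two tuples, and hence that $g\ge\ell/2$.

There are at most $(2k)^g$ ways to assign the tuples to slots consistently with this. Fix one. It prescribes one term of the sequence $x^1$ for each group, since $\tau$ is a bijection. For each $i\ge2$, it prescribes one term of $x^i$ for each tuple.

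Apply~\eqref{eq:pointwise} to each of the $t$ independent sequences. For a group assigned to the block $B$, the exponents of the form $pj$ sum to at most $\operatorname{cost}(B)$. The exponents $6/K$ sum to at most $12t/K\le12$. Also $e^{\operatorname{cost}(B)}\le dK^{-20}$. Therefore
\[
\P(T\subseteq S)\le2^t\left(\frac{2k\,e^{12}\,dK^{-20}}{n}\right)^gn^{-(t-1)\ell}.
\]
Since $kd/n\le2\log d$, the expression in parentheses is at most $K^{-18}$. The lemma follows from $g\ge\ell/2$.
\end{proof}

\section{Independent sets in the overlay and the proof of Theorem~\ref{thm:main}}\label{sec:independent}

We need a version for random perfect matchings of the spread lemma of Alweiss, Lovett, Wu and Zhang~\cite{ALWZ} and of Frankston, Kahn, Narayanan and Park~\cite{FKNP}. Our proof adapts the planting argument of Mossel, Niles-Weed, Sun and Zadik~\cite{MNSZ}.

\begin{lemma}\label{lem:plant}
Let $M$ be a uniformly random perfect matching of the complete $t$-partite $t$-uniform hypergraph with parts of size $n$. Let $\mu$ be a distribution on matchings of size $k$, where $tk\le n/8$. Suppose that, for some $A\ge1$ and $q\le1$,
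\[
\mu(\{S:T\subseteq S\})\le A\,(q/n^{t-1})^{|T|}\qquad\text{for all }T.
\]
Let $\delta>0$ and $\Delta=A4^kq^{\delta k}$. Then with probability at least
\[
1-2\sqrt\Delta-\frac{tk}{\delta(n-k)},
\]
some $S$ in the support of $\mu$ satisfies $|S\cap M|\ge(1-2\delta)k$.
\end{lemma}

\begin{proof}
Write $(n)_k=n(n-1)\cdots(n-k+1)$. Every matching of size $k$ lies in $M$ with probability $\omega=(n)_k^{-(t-1)}$. For a perfect matching $N$, put
\[
Z(N)=\frac1\omega\sum_{S\subseteq N}\mu(S).
\]
Sample $S$ from $\mu$, and let $M'$ be uniform among the perfect matchings that contain $S$. Then sample $S'$ from $\mu$ conditioned on lying in $M'$. We show that $S'$ is nearly disjoint from $S$, and that $M'$ can be turned into a uniform perfect matching while keeping most of $S'$.

\emph{The overlap of $S$ and $S'$.} The law of $M'$ has density $Z$ with respect to the uniform law. Hence
\begin{equation}\label{eq:smallZ}
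\P\bigl(Z(M')\le\sqrt\Delta\bigr)\le\sqrt\Delta.
\end{equation}
Let $Z^*$ be the contribution to $Z(M')$ of the matchings $R$ with $|R\cap S|\ge\delta k$. Given $S$, a matching $R$ of size $k$ with $|R\cap S|=\ell$ lies in $M'$ with probability at most $(n-k)_{k-\ell}^{-(t-1)}$. Dividing by $\omega$ gives
\[
\left(\frac{(n)_k}{(n-k)_{k-\ell}}\right)^{t-1}\le n^{(t-1)\ell}\left(1-\frac{2k}{n}\right)^{-tk}\le2^kn^{(t-1)\ell},
\]
where we used $tk\le n/8$. The $\mu$-measure of these $R$ is at most $\binom k\ell A(q/n^{t-1})^\ell$. Thus
\[
\E Z^*\le2^k\sum_{\ell\ge\delta k}\binom k\ell Aq^\ell\le\Delta.
\]
Given $S$ and $M'$, the probability that $|S'\cap S|\ge\delta k$ equals $Z^*/Z(M')$. Together with~\eqref{eq:smallZ}, this yields
\begin{equation}\label{eq:overlap}
\P(|S'\cap S|\ge\delta k)\le2\sqrt\Delta.
\end{equation}

\emph{Removing the planted matching.} Write $M'$ as an $n\times t$ array whose rows are its tuples, indexed by their first coordinates. Let $r_1,\dots,r_k$ be the rows of $S$. Given $S$, the columns $2,\dots,t$ are independent, and each is a uniform permutation subject to its prescribed entries in these rows.

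In each of these columns, and for $j=k,k-1,\dots,1$, swap the entry in row $r_j$ with the entry in a uniformly random row outside $\{r_1,\dots,r_{j-1}\}$. The chosen row may be $r_j$ itself. After the $j$-swap, the column is uniform subject only to its entries in rows $r_1,\dots,r_{j-1}$. So the final array is a uniform perfect matching, and we may take it to be $M$.

Given $S$, the rows chosen for the swaps are independent of $M'$ and $S'$. Each row outside $S$ is chosen at some point with probability at most $tk/(n-k)$. The tuples of $S'\setminus S$ occupy rows outside $S$. By Markov's inequality, the probability that at least $\delta k$ of them are altered is at most $tk/(\delta(n-k))$. If neither this event nor the event in~\eqref{eq:overlap} occurs, then $|S'\cap M|\ge(1-2\delta)k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The tuples $\bigl(\pi_1^{-1}(w),\dots,\pi_t^{-1}(w)\bigr)$ with $w\in[n]$ form a uniformly random perfect matching $M$. Let $\mu$ be the law of the matching $S$ from Section~\ref{sec:construction}.

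We have $k\ge d^{1/3}\ge t$ and $tk/n\le2K\log d/d$. By Lemma~\ref{lem:spread}, we may apply Lemma~\ref{lem:plant} with $A=2^k$, $q=K^{-9}$ and $\delta=\gamma$. Here $\Delta=(8K^{-9\gamma})^k\le4^{-k}$, so the failure probability is at most $d^{-1/2}$.

Suppose then that some $S$ in the support of $\mu$ has $|S\cap M|\ge(1-2\gamma)k$. Let $I\subseteq[n]$ be the set of those $w$ whose tuple lies in $S$. For every $i$, the set $\pi_i^{-1}(I)$ consists of $i$th coordinates of tuples of $S$, so it is independent in $G_i$. Hence $I$ is independent in the overlay, and
\[
|I|\ge(1-2\gamma)(2-51\gamma)\frac{\log d}{P}\ge(2-\varepsilon)\frac{n\log d}{d}.\qedhere
\]
\end{proof}

\section{Constructions for $R(3,k)$}\label{sec:ramsey}

\begin{proof}[Proof of Theorem~\ref{thm:ramsey}]
Let $c=\varepsilon/200$ and $d=\sqrt{n\log n/\varphi}$. Let $d_i$ be the average degree of $G_i$.

If $\sum_id_i>d$, then $G$ has average degree at least $\varphi d=\sqrt{\varphi n\log n}$. Since $G$ is triangle-free, a largest neighborhood is an independent set of the required size.

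Otherwise $\sum_id_i\le d$, and either $d_1\le d/2$ or $G_1$ is a blow-up. Moreover $t\le d^{\varepsilon/100}$, and $d\le n^{3/4}$ for large $n$. So Theorem~\ref{thm:main} applies. Deleting edges cannot decrease the independence number. Thus with probability $1-o(1)$, every spanning subgraph $G$ of the overlay has
\[
\alpha(G)\ge(2-\varepsilon)\frac{n\log d}{d}\ge\left(1-\frac\varepsilon2\right)\sqrt{\varphi\,n\log n}.\qedhere
\]
\end{proof}

We check that the construction in~\cite{HHKP} is of this type. It maps $[n]$ into the product of the vertex sets of two base graphs, each on $n/\log^2n$ vertices, and pulls their edges back. Its rule for monochromatic triangles replaces each base graph by a triangle-free subgraph. The remaining deletions remove a proportion $o(1)$ of the edges.

Suppose first that the two coordinate maps are independent and uniformly random. With high probability all fibers have size at least two. Given the fiber sizes, the union of the two pulled-back graphs is exactly a random overlay of two fixed triangle-free blow-ups. In~\cite{HHKP} the map is required to be injective. This can be arranged by resampling the images of colliding vertices, and with high probability there are at most $\log^5n$ of these. Such a change alters the independence number by at most $\log^5n$.

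That construction has average degree $(1+o(1))\sqrt{n\log n}$ and independence number at most $(1+o(1))\sqrt{n\log n}$. It follows that the constant $2$ in Theorem~\ref{thm:main} cannot be increased, and that Theorem~\ref{thm:ramsey} is asymptotically sharp as $\varphi\to1$.

\section{Conclusion}\label{sec:conclusion}

The hypothesis on $G_1$ in Theorem~\ref{thm:main} cannot be relaxed without progress on the general problem. Suppose that the theorem held with $d_1\le\theta d$ in place of (a), for some $\theta>\frac12$. Taking $t=1$ would improve Shearer's constant from $1$ to $2\theta$, and the case $\theta=1$ would prove Conjecture~\ref{conj}. The threshold $\frac12$ is also exactly the triangle inequality needed in Lemma~\ref{lem:schedule}.

Our results leave three ways in which an overlay construction might still disprove the conjecture. It could delete a constant proportion of its edges. It could take more than half of its edges from a single graph that is not a blow-up. Or it could use bijections other than independent random ones, such as algebraic bijections or ones chosen adaptively.

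The last possibility contains the whole problem. Every triangle-free graph is the union of two halves of its edge set, overlaid by the identity. Theorem~\ref{thm:main} gives the conjectured independence number for almost every way of putting the two halves back together. Conjecture~\ref{conj} would follow if the same bound held for the original way.

\begin{thebibliography}{99}
\bibitem{AKS} M. Ajtai, J. Koml\'os and E. Szemer\'edi. A note on Ramsey numbers. \emph{J. Combin. Theory Ser. A} 29 (1980), 354--360.
\bibitem{AR} N. Alon and V. R\"odl. Sharp bounds for some multicolor Ramsey numbers. \emph{Combinatorica} 25 (2005), 125--141.
\bibitem{ALWZ} R. Alweiss, S. Lovett, K. Wu and J. Zhang. Improved bounds for the sunflower lemma. \emph{Ann. of Math.} 194 (2021), 795--815.
\bibitem{BK} T. Bohman and P. Keevash. Dynamic concentration of the triangle-free process. \emph{Random Structures Algorithms} 58 (2021), 221--293.
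\bibitem{CJMPS} M. Campos, M. Jenssen, M. Michelen, F. Pfender and J. Sahasrabudhe. A polynomial improvement for the odd cycle-complete Ramsey numbers. arXiv:2511.10641.
\bibitem{CJMS} M. Campos, M. Jenssen, M. Michelen and J. Sahasrabudhe. A new lower bound for the Ramsey numbers $R(3,k)$. arXiv:2505.13371.
\bibitem{Chen} K. Chen. Improved bounds for off-diagonal Ramsey numbers. arXiv:2612.25670.
\bibitem{DJPR} E. Davies, M. Jenssen, W. Perkins and B. Roberts. On the average size of independent sets in triangle-free graphs. \emph{Proc. Amer. Math. Soc.} 146 (2018), 111--124.
\bibitem{FGM} G. Fiz Pontiveros, S. Griffiths and R. Morris. The triangle-free process and the Ramsey number $R(3,k)$. \emph{Mem. Amer. Math. Soc.} 263 (2020), no. 1274.
\bibitem{FKNP} K. Frankston, J. Kahn, B. Narayanan and J. Park. Thresholds versus fractional expectation-thresholds. \emph{Ann. of Math.} 194 (2021), 475--495.
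\bibitem{Frieze} A. Frieze. On the independence number of random graphs. \emph{Discrete Math.} 81 (1990), 171--175.
\bibitem{GS} D. Gamarnik and M. Sudan. Limits of local algorithms over sparse random graphs. \emph{Ann. Probab.} 45 (2017), 2353--2376.
\bibitem{short} S. Harris, Z. Hefty, P. Horn, D. King and F. Pfender. A short proof that $R(3,k)=\Theta(k^2/\log k)$. arXiv:2609.01782.
\bibitem{HHKP} Z. Hefty, P. Horn, D. King and F. Pfender. Improving $R(3,k)$ in just two bites. arXiv:2510.19718.
\bibitem{Kim} J. H. Kim. The Ramsey number $R(3,t)$ has order of magnitude $t^2/\log t$. \emph{Random Structures Algorithms} 7 (1995), 173--207.
\bibitem{KSSW} M. K\"uhn, L. Sauermann, R. Steiner and Y. Wigderson. Disproof of the odd Hadwiger conjecture. arXiv:2512.20392.
\bibitem{Morris} R. Morris. Some recent results in Ramsey theory. arXiv:2601.05221.
\bibitem{MNSZ} E. Mossel, J. Niles-Weed, N. Sun and I. Zadik. A second moment proof of the spread lemma. arXiv:2209.11347.
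\bibitem{RV} M. Rahman and B. Vir\'ag. Local algorithms for independent sets are half-optimal. \emph{Ann. Probab.} 45 (2017), 1543--1577.
\bibitem{Shearer} J. B. Shearer. A note on the independence number of triangle-free graphs. \emph{Discrete Math.} 46 (1983), 83--87.
\bibitem{WW} B. Wang and R. Wang. Joint mixability. \emph{Math. Oper. Res.} 41 (2016), 808--826.
\end{thebibliography}

\end{document}
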